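\documentclass[a4paper,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.8cm,right=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of sharp H\"older regularity for continuous isentropic solutions of multidimensional scalar balance laws}
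\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ancona, Caravenna, Cliffe and Marconi showed that a continuous isentropic solution of a scalar balance law in $d$ space dimensions, with bounded source and $\alpha$-nonlinear flux, is H\"older continuous in space with exponent $\frac{\alpha}{2d}$. We derive their theorem from one test function in the kinetic formulation and the separation of a point from a convex set. The argument gives the exponent $\frac{\alpha}{1+\alpha}$ in space and time, and hence the optimal exponent $\frac1{d+1}$ for the Burgers equation.
\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns the modulus of continuity of continuous solutions $u:\R\times\R^d\to[0,1]$ of
\begin{equation}\label{eq:cl}
  \pd_t u+\ddiv_x f(u)=g ,
\end{equation}
with a flux $f\in C^1([0,1];\R^d)$ and a source $g\in L^\infty(\R\times\R^d)$.

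For $d=1$ the question is well understood through the method of characteristics, which Dafermos~\cite{Daf} developed for continuous solutions. Bigolin, Caravenna and Serra Cassano~\cite{BCSC} obtained the H\"older exponent $\frac12$ for the quadratic flux, in their work on intrinsic Lipschitz graphs. The exponent $\frac1\ell$ for fluxes with nonlinearity of order $\ell$ is due to Caravenna~\cite{Car} in the convex case, and to Caravenna, Marconi and Pinamonti~\cite{CMP} in general. By~\cite{ABC}, a continuous solution in one space dimension never produces entropy.

For $d>1$ and $g=0$, Silvestre~\cite{Sil} proved that continuous entropy solutions are constant along characteristics and do not dissipate entropy. H\"older estimates with a bounded source were established by Ancona, Caravenna, Cliffe and Marconi~\cite{ACCM}, building on~\cite{Mar}. To our knowledge theirs is the only previous proof. Our aim is to give a much shorter one.

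\medskip
As in~\cite{ACCM}, a solution is called \emph{isentropic} if
\begin{equation}\label{eq:iso}
  \pd_t\eta(u)+\ddiv_x q(u)=\eta'(u)\,g\qquad\text{in }\mathcal D'(\R\times\R^d)
\end{equation}
whenever $\eta$ is smooth and $q'=\eta'f'$. Asking this only for convex $\eta$ gives the same notion, because a smooth function on $[0,1]$ is a difference of two smooth convex ones. We denote points of space-time $\R^{d+1}$ by $X,Y,Z$, and the characteristic velocity at level $v$ by
\[
  a(v)\defeq(1,f'(v))\in\R^{d+1}.
\]
The kinetic formulation~\cite{LPT} of~\eqref{eq:iso}, tested against a function $\Phi(Z,v)$, reads
\begin{equation}\label{eq:kinetic}
  -\int_{\R^{d+1}}\int_0^{u(Z)}a(v)\cdot\nabla_Z\Phi(Z,v)\dx v\dx Z
  =\int_{\R^{d+1}}g(Z)\,\Phi(Z,u(Z))\dx Z .
\end{equation}
The first hypothesis on the flux is the nonlinearity condition of~\cite{LPT}.

\begin{assumption}\label{ass:alpha}
For some $\alpha\in(0,1]$ and $C>0$, the bound
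\[
  \mathcal L^1\big(\{v\in[0,1]:\abs{\nu\cdot a(v)}<\delta\}\big)\le C\delta^\alpha
\]
holds for all unit vectors $\nu\in\R^{d+1}$ and all $\delta>0$.
\end{assumption}

\begin{theorem}\label{thm:alpha}
Suppose that $f\in C^1([0,1];\R^d)$ satisfies Assumption~\ref{ass:alpha} and that $g\in L^\infty(\R^{d+1})$. Then every isentropic solution $u\in C(\R^{d+1};[0,1])$ of~\eqref{eq:cl} obeys
\[
  \abs{u(X)-u(Y)}\le 2\,C^{\frac1{1+\alpha}}\big(\norm g_{L^\infty}\abs{X-Y}\big)^{\frac{\alpha}{1+\alpha}}
  \qquad\text{for all }X,Y\in\R^{d+1}.
\]
\end{theorem}

The second hypothesis is modelled on the Burgers flux, for which $f'(v)=(v,v^2,\dots,v^d)$.

\begin{assumption}\label{ass:nondeg}
The flux is of class $C^{d+2}$, and the vectors $f''(v),\dots,f^{(d+1)}(v)$ span $\R^d$ at each $v\in[0,1]$.
\end{assumption}

\begin{theorem}\label{thm:nondeg}
Suppose that $f$ satisfies Assumption~\ref{ass:nondeg} and that $g\in L^\infty(\R^{d+1})$. Then every isentropic solution $u\in C(\R^{d+1};[0,1])$ of~\eqref{eq:cl} obeys
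\[
  \abs{u(X)-u(Y)}\le C_f\big(\norm g_{L^\infty}\abs{X-Y}\big)^{\frac1{d+1}}
  \qquad\text{for all }X,Y\in\R^{d+1},
\]
where $C_f$ depends only on $f$.
\end{theorem}

These statements contain Theorems~2 and~4 of~\cite{ACCM}, which give H\"older continuity in $x$ with exponents $\frac{\alpha}{2d}$ (for $f\in C^2$) and $\frac1{2d}$ respectively. Indeed $\frac{\alpha}{1+\alpha}\ge\frac{\alpha}{2d}$ and $\frac1{d+1}\ge\frac1{2d}$, and a bounded H\"older function is H\"older with every smaller exponent. The value $\frac1{d+1}$ was suggested in~\cite[Example~18]{ACCM} as the optimal one for the Burgers flux. Theorem~\ref{thm:nondeg} and Example~\ref{ex:burgers} confirm this.

\medskip
We keep one idea from~\cite{Mar,ACCM}: to compare $u(X)$ with $u(Y)$, write $Y-X$ as a combination of the velocities $a(v)$ at intermediate levels $v$. Those papers use finitely many levels. At each level the hypograph of $u$ is compared with its free transport, in the spirit of Brenier~\cite{Bre}, and the error is estimated on a thin box. In~\cite{ACCM} this bounds the oscillation of averages on cubes. A Campanato-type summation and an infinite bootstrap then give the first theorem, and the second also needs bounds on inverses of Vandermonde-type matrices.

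Here we use all intermediate levels at once and write $Y-X=\int\sigma(v)a(v)\dx v$. The weight $\sigma$ then provides a test function for which the left side of~\eqref{eq:kinetic} integrates exactly in $v$. No error term appears, so there is nothing to sum over scales or to iterate. The proofs use no result from the papers cited above.

\medskip
Section~\ref{sec:two} contains this computation, Lemma~\ref{lem:key}, and illustrates it on the one-dimensional Burgers equation, where $\sigma$ can be chosen by hand.

Section~\ref{sec:alpha} finds $\sigma$ for a general flux. This leads to Proposition~\ref{prop:modulus} and to Theorem~\ref{thm:alpha}.

Section~\ref{sec:nondeg} deduces Theorem~\ref{thm:nondeg} from the same proposition, and ends with examples on sharpness.

\begin{table}[h]
\centering
\begin{tabular}{l|r}
\hline
\textbf{Object} & \textbf{Symbol}\\
\hline
Characteristic velocity $(1,f'(v))$ & $a(v)$\\
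Open Euclidean ball in $\R^{d+1}$ & $B_r(X)$\\
Continuous functions with compact support in $(v_1,v_2)$, extended by $0$ & $C_c(v_1,v_2)$\\
Nonlinearity of the flux on $[v_1,v_2]$, see Definition~\ref{def:N} & $N(v_1,v_2)$\\
\hline
\end{tabular}
\caption{Notation}
\end{table}

\section{A Two-Point Lemma and the One-Dimensional Burgers Equation}\label{sec:two}

In this section and the next, $f\in C^1([0,1];\R^d)$, $g\in L^\infty(\R^{d+1})$, and $u\in C(\R^{d+1};[0,1])$ is an isentropic solution of~\eqref{eq:cl}. For completeness we first check the kinetic formulation for the test functions we need.

\begin{lemma}\label{lem:kinetic}
Identity~\eqref{eq:kinetic} holds whenever $\Phi$ and $\nabla_Z\Phi$ are continuous and compactly supported in $\R^{d+1}\times[0,1]$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:kinetic}]
Up to an additive constant, $(\eta(u),q(u))=\int_0^u\eta'(v)a(v)\dx v$. So for $\Phi(Z,v)=\eta'(v)\psi(Z)$ with $\psi\in C^1_c(\R^{d+1})$, identity~\eqref{eq:kinetic} is~\eqref{eq:iso} tested against $\psi$. For general $\Phi$, the Bernstein polynomials $\sum_{k=0}^n\binom nk v^k(1-v)^{n-k}\Phi(Z,\frac kn)$ are sums of such products. They are supported in a fixed compact set and converge uniformly to $\Phi$, together with their $Z$-gradients.
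\end{proof}

The next lemma is the only place where the equation enters the estimates.

\begin{lemma}\label{lem:key}
Let $u(X)<u(Y)$, and let $\sigma\in C_c(u(X),u(Y))$ satisfy
\[
  \int_0^1\sigma(v)a(v)\dx v=Y-X .
\]
Then $\norm\sigma_{L^\infty}\norm g_{L^\infty}>1$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
\textbf{1.} Set $\Gamma(v)\defeq\int_0^v\sigma(w)a(w)\dx w$. Since $u$ is continuous, there is $r>0$ such that $u<\min\supp\sigma$ on $B_r(X)$ and $u>\max\supp\sigma$ on $B_r(Y)$. The two balls are therefore disjoint, and
\begin{equation}\label{eq:balls}
  \sigma(u)=0,\ \ \Gamma(u)=0\quad\text{on }B_r(X),
  \qquad
  \sigma(u)=0,\ \ \Gamma(u)=Y-X\quad\text{on }B_r(Y).
\end{equation}

\textbf{2.} Take $\varphi\in C_c^\infty(B_r(X))$ with $\varphi\ge0$ and $\int\varphi=1$. The function
\[
  \Phi(Z,v)\defeq\sigma(v)\,\varphi(Z-\Gamma(v))
\]
is admissible in Lemma~\ref{lem:kinetic}. As $\Gamma'=\sigma a$, it satisfies
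\[
  -a(v)\cdot\nabla_Z\Phi(Z,v)=\pd_v\big[\varphi(Z-\Gamma(v))\big].
\]
The left side of~\eqref{eq:kinetic} thus equals $\int\big[\varphi(Z-\Gamma(u(Z)))-\varphi(Z)\big]\dx Z$, and~\eqref{eq:kinetic} becomes
\begin{equation}\label{eq:identity}
  \int_{\R^{d+1}}\big[1-\sigma(u(Z))\,g(Z)\big]\,\varphi\big(Z-\Gamma(u(Z))\big)\dx Z=1 .
\end{equation}

\textbf{3.} By~\eqref{eq:balls}, the integrand in~\eqref{eq:identity} is $\varphi(Z)$ on $B_r(X)$ and $\varphi(Z-Y+X)$ on $B_r(Y)$. Each ball therefore contributes $1$. If $\norm\sigma_{L^\infty}\norm g_{L^\infty}\le1$, the integrand is nonnegative almost everywhere, and~\eqref{eq:identity} gives $2\le1$.
\end{proof}

\begin{remark}
Identity~\eqref{eq:identity} has a geometric meaning. The map $Z\mapsto Z-\Gamma(u(Z))$ is a bounded perturbation of the identity, so it has degree one. When $u$ is smooth, its Jacobian is $1-\sigma(u)\,a(u)\cdot\nabla u=1-\sigma(u)g$. A map of degree one with nonnegative Jacobian cannot cover the ball $B_r(X)$ twice.
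\end{remark}

The following model case is not needed later. It is~\cite[Corollary~9]{ACCM}, with the constant $2$ in place of $100\sqrt{20}$.

\begin{corollary}\label{cor:burgers}
If $d=1$ and $f(v)=\frac12v^2$, then $\abs{u(t,x)-u(t,y)}\le2\big(\norm g_{L^\infty}\abs{x-y}\big)^{1/2}$ for all $t,x,y\in\R$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:burgers}]
We may assume that $h\defeq u(t,y)-u(t,x)>0$. Let $\bar v$ be the midpoint of the two values. Let $\theta\in C_c(u(t,x),u(t,y))$ be odd about $\bar v$, with $\abs\theta\le1$ and $\lambda\defeq\int\theta(v)(v-\bar v)\dx v>0$. Then $\int\theta a\dx v=(0,\lambda)$, so Lemma~\ref{lem:key} with $\sigma=(y-x)\theta/\lambda$ gives $\lambda<\norm g_{L^\infty}\abs{x-y}$. As $\theta$ tends to $\sgn(v-\bar v)$ on the interval, $\lambda$ tends to $h^2/4$.
\end{proof}

\section{\texorpdfstring{$\alpha$}{alpha}-Nonlinear Fluxes in Any Dimension}\label{sec:alpha}

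To apply Lemma~\ref{lem:key} to a general flux we need to know which vectors can be represented with a bounded weight.

\begin{definition}\label{def:N}
For $0\le v_1<v_2\le1$, let
\[
  N(v_1,v_2)\defeq\min_{\nu\in\R^{d+1},\ \abs\nu=1}\ \int_{v_1}^{v_2}\abs{\nu\cdot a(v)}\dx v .
\]
\end{definition}

The next statement is a continuous counterpart of the decomposition lemmas~\cite[Lemma~4.2]{Mar} and~\cite[Lemma~10]{ACCM}. Its proof is the usual separation argument for reachable sets in linear control theory, see for instance~\cite{HL}.

\begin{lemma}\label{lem:decomposition}
Every $W\in\R^{d+1}$ with $\abs W<N(v_1,v_2)$ can be written as $W=\int_0^1\theta(v)a(v)\dx v$ with $\theta\in C_c(v_1,v_2)$ and $\abs\theta\le1$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:decomposition}]
The vectors of this form make up a nonempty convex set $K\subset\R^{d+1}$. Suppose $W\notin K$. In finite dimension, whether or not $K$ is closed, there is then a unit vector $\nu$ with $\nu\cdot W\ge\nu\cdot W'$ for all $W'\in K$. Taking the supremum over the admissible $\theta$, we get
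\[
  \abs W\ge\nu\cdot W\ge\sup_\theta\int_{v_1}^{v_2}\theta(v)\,\nu\cdot a(v)\dx v
  =\int_{v_1}^{v_2}\abs{\nu\cdot a(v)}\dx v\ge N(v_1,v_2).\qedhere
\]
\end{proof}

Together the two lemmas give an estimate that holds for every $C^1$ flux.

\begin{proposition}\label{prop:modulus}
If $u(X)<u(Y)$, then
\begin{equation}\label{eq:modulus}
  N\big(u(X),u(Y)\big)\le\norm g_{L^\infty}\abs{X-Y}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:modulus}]
Otherwise there is $G>\norm g_{L^\infty}$ with $G\abs{X-Y}<N(u(X),u(Y))$. Let $\theta$ be given by Lemma~\ref{lem:decomposition} for $W=G(Y-X)$. Then $\sigma=\theta/G$ contradicts Lemma~\ref{lem:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
We may assume that $h\defeq u(Y)-u(X)>0$. Define $\delta$ by $C\delta^\alpha=h/2$. By Assumption~\ref{ass:alpha}, for each unit vector $\nu$ we have $\abs{\nu\cdot a}\ge\delta$ on a subset of $[u(X),u(Y)]$ of measure at least $h/2$. Hence, by~\eqref{eq:modulus},
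\[
  \norm g_{L^\infty}\abs{X-Y}\ge N\big(u(X),u(Y)\big)\ge\frac{\delta h}2=C^{-\frac1\alpha}\Big(\frac h2\Big)^{\frac{1+\alpha}{\alpha}} .
\]
Solving for $h$ gives the claim.
\end{proof}

\section{Nondegenerate Fluxes and Sharpness}\label{sec:nondeg}

\subsection{Proof for Nondegenerate Fluxes}

Assumption~\ref{ass:nondeg} is known to imply Assumption~\ref{ass:alpha} with $\alpha=\frac1d$, see~\cite[\S2.3]{Sil}, so Theorem~\ref{thm:nondeg} is a special case of Theorem~\ref{thm:alpha}. To stay self-contained, we bound $N$ directly.

\begin{lemma}\label{lem:taylor}
Under Assumption~\ref{ass:nondeg} there is $c>0$, depending only on $f$, such that $N(v,v+h)\ge c\,h^{d+1}$ whenever $0\le v<v+h\le1$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:taylor}]
The vectors $a(v),a'(v),\dots,a^{(d)}(v)$ span $\R^{d+1}$. By compactness there is $m>0$ with $\max_{0\le k\le d}\abs{\nu\cdot a^{(k)}(v)}\ge m$ for all $v\in[0,1]$ and all unit vectors $\nu$. By equivalence of norms there is $c_d>0$ with $\int_0^1\abs P\ge c_d\max_{0\le k\le d}\abs{P^{(k)}(0)}$ for all polynomials $P$ of degree at most $d$.

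Apply this to the Taylor polynomial of order $d$ of $s\mapsto\nu\cdot a(v+hs)$ at $s=0$. It has $P^{(k)}(0)=h^k\,\nu\cdot a^{(k)}(v)$, and the remainder on $[0,1]$ is at most $Mh^{d+1}$, where $M\defeq\norm{f^{(d+2)}}_{L^\infty}$. Since $h\le1$, we obtain
\[
  N(v,v+h)=h\min_{\abs\nu=1}\int_0^1\abs{\nu\cdot a(v+hs)}\dx s\ge(c_dm-Mh)\,h^{d+1}.
\]
Fix $\kappa\in(0,1]$ with $M\kappa\le\frac12c_dm$. Using the last bound with $\kappa h$ in place of $h$, we conclude that $N(v,v+h)\ge N(v,v+\kappa h)\ge\frac12c_dm\,(\kappa h)^{d+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nondeg}]
Proposition~\ref{prop:modulus} and Lemma~\ref{lem:taylor} give $c\,\abs{u(X)-u(Y)}^{d+1}\le\norm g_{L^\infty}\abs{X-Y}$.
\end{proof}

\subsection{Examples}

Both examples are planar waves, like the one-dimensional solution $\sgn(x)\sqrt{\abs x}$ in~\cite[Example~3.3]{CMP}.

\begin{example}[The exponent for the Burgers flux]\label{ex:burgers}
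Let $f'(v)=(v,\dots,v^d)$ and
\[
  u(t,x)\defeq\big(\min\{1,\max\{x_d,0\}\}\big)^{\frac1{d+1}} .
\]
This function depends only on $x_d$ and is absolutely continuous in that variable. By the chain rule it satisfies~\eqref{eq:iso} with $g=u^d\,\pd_{x_d}u=\frac1{d+1}\mathbf 1_{\{0<x_d<1\}}$. So the exponent in Theorem~\ref{thm:nondeg}, which is also that of Theorem~\ref{thm:alpha} for $\alpha=\frac1d$, cannot be raised in any dimension, even for the regularity in $x$ alone.
\end{example}

\begin{example}[Equality in Proposition~\ref{prop:modulus}]
Let $f$ be any $C^1$ flux for which $N$ is positive on all intervals, as it is under either assumption. Given $0\le v_1<v_2\le1$, let $\nu$ attain the minimum in $N(v_1,v_2)$. The function $S(v)\defeq\int_0^v\abs{\nu\cdot a(w)}\dx w$ is strictly increasing. Let $U$ be its inverse, extended by $0$ to the left of $[0,S(1)]$ and by $1$ to the right, and put $b\defeq\sgn(\nu\cdot a(U))\,\mathbf 1_{(0,S(1))}$. The change of variables $\rho=S(v)$ gives
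\[
  \int_0^{U(s)}\eta'(v)\,\nu\cdot a(v)\dx v=\int_0^s\eta'(U(\rho))\,b(\rho)\dx\rho
  \qquad\text{for all }s\in\R .
\]
Differentiating in $s$ shows that $u(Z)\defeq U(\nu\cdot Z)$ is a continuous isentropic solution with source $g(Z)=b(\nu\cdot Z)$, and $\norm g_{L^\infty}=1$. At $X=S(v_1)\nu$ and $Y=S(v_2)\nu$ we have $u(X)=v_1$, $u(Y)=v_2$ and $\abs{X-Y}=N(v_1,v_2)$. Thus, for each such flux and each pair of values, some solution attains equality in~\eqref{eq:modulus}.
\end{example}

\end{document}
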